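# Sharp Bounds on Instability and Information Production Around Kerr Black Holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle on an unstable spherical orbit around a Kerr black hole amplifies small perturbations and thereby produces information. We find the largest possible rate of this process at every spin. We prove that the Lyapunov exponent of light increases strictly across the photon shell, from the prograde to the retrograde light ring, and that every massive orbit, of any energy and inclination, stays below the retrograde value. We also prove three inequalities with optimal constants that relate the information produced to Bekenstein's entropy bound, to his bound on the information rate, and to the entropy the hole gains on capture. They hold for all unstable spherical orbits, massive or massless, whereas the entropy bound had been tested on a single massive orbit. As applications, we obtain the exact spin ranges of the chaos bound for these orbits ($a\lesssim0.800M$) and of Dyatlov's pinching condition ($a\lesssim0.969M$).

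## I. Introduction

The images of M87* and Sagittarius A* [1] have made the unstable light orbits of a black hole a subject for observation. Light that lingers near such an orbit forms a sequence of subrings, whose spacing is set by a Lyapunov exponent [2,3]. In the Kerr geometry these orbits are spherical: they have constant radius but are generally inclined. Massive particles have unstable spherical orbits as well.

Tavlayan and Tekin [4] studied non-equatorial orbits of both kinds and proposed to read the exponent per polar oscillation, $\lambda_P$, as an entropy. They tested the proposal against Bekenstein's bound [5] on one massive orbit and left the case of light open. This raises two questions. How fast can an orbit produce information, and does the entropy bound hold for all orbits?

We answer both for every spin $0\le a<M$. Let $\lambda$ be the exponent per unit Killing time. Every spherical orbit, massive or massless, obeys

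$$
\lambda\le\lambda_{\rm ret}=\frac{\sqrt3\,(r_{\rm ret}-M)}{r_{\rm ret}(r_{\rm ret}+3M)}\le\frac1{3\sqrt3\,M},\tag{1}
$$

where $r_{\rm ret}=2M[1+\cos(\frac23\arccos\frac aM)]$ is the radius of the retrograde light ring. For $a>0$, only that ring attains $\lambda_{\rm ret}$.

Now take an unstable orbit of radius $r$, energy $E$ and total angular momentum $J=\sqrt{L^2+\mathcal Q}$, where $L$ is the axial angular momentum and $\mathcal Q$ is Carter's constant. Let $\delta S_{\rm BH}$ be the first-law entropy gain of the hole when the particle plunges. Then

$$
\frac{J}{2\hbar}\,\lambda_P<\frac{2\pi Er}{\hbar}<(2+\sqrt3)\,\delta S_{\rm BH},
\qquad
\lambda<\frac{3\sqrt3}{4}\,\frac EJ .\tag{2}
$$

None of the three constants can be improved.

Formulas for the exponents of individual orbits are known: see [6] for equatorial orbits, [2,3,7] for inclined photon orbits, and [8] for the radial exponent of general spherical orbits. Upper bounds have been proved for photon spheres of static black holes [9] and for equatorial photon rings [10]. Massive circular orbits have been bounded by the photon sphere in the Reissner–Nordström geometry [11].

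The work closest to (1) is that of Giataganas et al. [12]. They state that the two light rings give the extreme exponents of the Kerr photon shell, and support this with plots of the orbit-averaged exponent. They also relate the photon ring to Bekenstein's information rate. Dyatlov [13] had computed the extreme exponents numerically. To our knowledge, the proof of monotonicity, the bound on inclined massive orbits, and the inequalities (2) are new.

Section II reduces all spherical orbits to a common form. Section III treats massive orbits and the entropy bounds. Section IV treats light and the shadow.

## II. The Setup

### A. Lyapunov Exponents and Instability

We use Boyer–Lindquist coordinates, set $G=c=M=1$, and keep $\hbar$. Define

$$
x:=r-1,\quad \sigma:=\sqrt{1-a^2},\quad u:=\cos\theta,\quad \Delta:=x^2-\sigma^2,\quad \Sigma:=r^2+a^2u^2 .
$$

All orbits lie outside the horizon $r_H=1+\sigma$. For a particle of mass $m\ge0$, Carter's constant is

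$$
\mathcal Q=p_\theta^2+u^2\left[a^2(m^2-E^2)+\frac{L^2}{\sin^2\theta}\right].\tag{3}
$$

We also write

$$
K:=\mathcal Q+(L-aE)^2,\qquad B:=L^2+\mathcal Q-a^2(E^2-m^2),
$$

$$
P:=E(r^2+a^2)-aL,\qquad N:=m^2r^2+K .
$$

With a dot denoting the derivative with respect to Mino time, the geodesic equations are [14]

$$
\dot r^2=\mathcal R:=P^2-\Delta N=(E^2-m^2)r^4+2m^2r^3-Br^2+2Kr-a^2\mathcal Q,\tag{4}
$$

$$
\dot u^2=\mathcal Q-Bu^2-a^2(E^2-m^2)u^4,\tag{5}
$$

$$
\dot t=\frac{2rP}{\Delta}+E\Sigma .\tag{6}
$$

A spherical orbit has $\mathcal R=\mathcal R'=0$. Linearizing $\ddot r=\mathcal R'/2$ gives

$$
\delta\ddot r=\omega^2\delta r+\text{const},\qquad \omega^2:=\tfrac12\mathcal R'',
$$

where the constant comes from changes in the conserved quantities. We call the orbit unstable if $\omega^2>0$. The other orbits have no exponential radial growth and are assigned $\lambda=0$.

We show below that the polar motion of an unstable orbit is an oscillation in a single well, so its perturbations grow at most linearly. Hence $\omega$ is the only positive exponent in Mino time. If $\tau_\theta$ is the polar period and $\langle\cdot\rangle$ is the average over it, then

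$$
\lambda=\frac{\omega}{\langle\dot t\rangle},\qquad \lambda_P=\omega\,\tau_\theta .\tag{7}
$$

For an equatorial orbit, $\tau_\theta$ is the period of small vertical oscillations.

Neither exponent depends on the latitude at which the particle is perturbed. The dependence reported in [4] comes from using the eigenvalues of the Jacobian at one instant. These are generally not Lyapunov exponents when the Jacobian varies along the orbit.

### B. Reduced Form of the Spherical Orbits

Since $K=p_\theta^2+(L/\sin\theta-aE\sin\theta)^2+m^2a^2u^2$, we have $N\ge0$. On a spherical orbit, $N=0$ would force $P=E\Sigma=0$ and a vanishing momentum. Thus $N>0$, and future-directedness gives $X:=P/\Delta>0$.

The conditions $\mathcal R=\mathcal R'=0$ become

$$
N=X^2\Delta,\qquad xX^2-2ErX+m^2r=0 .
$$

In particular $E>0$. The two roots of the quadratic have product $m^2r/x$. Since $\Delta<rx$, we have $X^2=N/\Delta>m^2r/x$. So $X$ is strictly the larger root:

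$$
X=\frac{r(E+v)}{x},\qquad v:=\sqrt{E^2-m^2x/r}>0 .\tag{8}
$$

We use $v$ to scale the conserved quantities:

$$
\eta:=\frac Ev,\quad \mu:=\frac{m^2}{rv^2},\quad q:=\frac{a^2\mathcal Q}{r^4v^2},\quad \varepsilon:=\mu+q,\quad \beta:=1-\mu .
$$

By construction,

$$
\eta^2=1+\mu x,\qquad E^2-m^2=\beta v^2 .\tag{9}
$$

Solving $r\mathcal R'-\mathcal R=0$ for $B$, and then $\mathcal R=0$ for $K$, gives

$$
B=r^2v^2(3+\varepsilon),\qquad N=r^3v^2(1+\varepsilon),\qquad \omega^2=r^2v^2(3-\varepsilon).\tag{10}
$$

The relation $N=X^2\Delta$ now reads

$$
(\eta+1)^2\Delta=rx^2(1+\varepsilon).\tag{11}
$$

Because $N>0$, (10) shows that $B>0$. Then $\mathcal Q\ge0$ follows from (5) when $\beta\ge0$, and from (3) when $\beta<0$. Every unstable orbit therefore satisfies

$$
0\le\mu\le\varepsilon<3,\qquad 3+\varepsilon+2\beta z>2\quad\text{for }0\le z\le1 .\tag{12}
$$

For $\beta<0$, the last inequality follows from $3+\varepsilon+2\beta\ge5-\mu$.

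By (12), the right side of (5) decreases strictly in $u^2$, from $\mathcal Q$ at $u^2=0$ to $-L^2$ at $u^2=1$. This is the single well mentioned above. Let $u_0$ be the amplitude of the oscillation and put $y:=a^2u_0^2/r^2$. Then

$$
\beta y^2+(3+\varepsilon)y=q,\qquad 0\le y\le a^2/r^2<1 .\tag{13}
$$

The substitution $u=u_0\sin\psi$ turns (5) into $\dot\psi^2=r^2v^2[3+\varepsilon+\beta y(1+\sin^2\psi)]$. Hence

$$
W:=\frac{a^2\langle u^2\rangle}{r^2}=y f(k),\qquad k:=\frac{\beta y}{3+\varepsilon+\beta y}>-1,
$$

where

$$
f(k):=\frac{\int_0^{2\pi}\sin^2\psi\,(1+k\sin^2\psi)^{-1/2}\,d\psi}{\int_0^{2\pi}(1+k\sin^2\psi)^{-1/2}\,d\psi}.
$$

Inserting (6), (8) and (10) into (7), we obtain for particles and light alike

$$
\lambda=\frac{\sqrt{3-\varepsilon}}{rD},\qquad D:=\frac{2(\eta+1)}{x}+\eta(1+W),\tag{14}
$$

$$
\lambda_P=\int_0^{2\pi}\sqrt{\frac{3-\varepsilon}{3+\varepsilon+\beta y(1+\sin^2\psi)}}\;d\psi .\tag{15}
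$$

For light, $\mu=0$ and $\eta=\beta=1$, and (11) gives

$$
\varepsilon=\varepsilon_0(r):=\frac{4\Delta}{rx^2}-1=\frac{4a^2-r(r-3)^2}{rx^2}.\tag{16}
$$

The condition $\varepsilon_0\ge0$ defines the photon shell $r_{\rm pro}\le r\le r_{\rm ret}$ [15], where $1<r_{\rm pro}\le3\le r_{\rm ret}<4$. We write $\lambda_0(r)$ for the photon exponent. At the two light rings $\varepsilon=W=0$, which recovers the known values

$$
\lambda_{\rm pro}=\frac{\sqrt3}{h(r_{\rm pro})},\quad
\lambda_{\rm ret}=\frac{\sqrt3}{h(r_{\rm ret})},\quad
h(r):=\frac{r(r+3)}{r-1}=9+\frac{(r-3)^2}{r-1}.\tag{17}
$$

### C. Estimates for the Polar Average

Put $s=\sin^2\psi$, with probability weight proportional to $(1+ks)^{-1/2}d\psi$. Differentiation gives

$$
f'(k)=-\tfrac12\,{\rm Cov}\!\left(s,\frac{s}{1+ks}\right).
$$

Both arguments increase with $s$, so the covariance is nonnegative. For $k\ge0$ both take values in $[0,1]$, so the covariance is at most $1/4$. Thus

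$$
f(0)=\tfrac12,\qquad f'\le0\ \ (k>-1),\qquad f'\ge-\tfrac18\ \ (k\ge0).\tag{18}
$$

For $\mu=0$, $W$ is a function $W_0(\varepsilon)$ of $\varepsilon\in[0,3)$ alone. In this case (13) gives

$$
1+\varepsilon=\frac{(1+y)^2}{1-y},\qquad \frac{d\varepsilon}{dy}=\frac{(3-y)(1+y)}{(1-y)^2}\ge3,
$$

$$
k=\frac{y(1-y)}{3+y}\le\frac y3,\qquad \frac{dk}{dy}=\frac{3-6y-y^2}{(3+y)^2}.
$$

The condition $\varepsilon<3$ is equivalent to $y^2+6y<3$. It follows that $0<dk/dy\le1/3$ and $y^2\le y/2\le\varepsilon/6$. By (18),

$$
\frac12-\frac y{12}\le\frac{dW_0}{dy}=f+yf'\frac{dk}{dy}\le\frac12 .
$$

Writing $W_0'=dW_0/d\varepsilon$, we conclude that

$$
0<W_0'\le\frac16,\qquad 0\le W_0\le\frac\varepsilon6,\tag{19}
$$

$$
3(1+\varepsilon)W_0'=\frac{3(1-y^2)}{3-y}\,\frac{dW_0}{dy}\ge\frac{1-y^2}{2}\ge\frac12-\frac{\varepsilon}{12}.\tag{20}
$$

## III. Massive Orbits

### A. General Unstable Orbit Case

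Let $m>0$, so that $\mu>0$ and $\eta>1$. We compare the orbit with light at the same radius around the same hole. Equations (11) and (16) give

$$
1+\varepsilon=\tfrac14(\eta+1)^2(1+\varepsilon_0),\qquad\text{hence}\qquad\varepsilon>\varepsilon_0 .\tag{21}
$$

Suppose first that the orbit lies outside the photon shell, so $\varepsilon_0<0$. Then $1+\mu<(\eta+1)^2/4$. With $\mu=(\eta^2-1)/x$, this becomes

$$
x>\frac{4(\eta+1)}{\eta+3}>2 .
$$

Thus $r>3$, which forces $r>r_{\rm ret}$. Since $rD>h(r)$ and $h$ increases for $r>3$, we get $\lambda<\sqrt3/h(r)<\lambda_{\rm ret}$.

Suppose next that the orbit lies in the shell. Let $\bar y$ and $\bar k$ be the values of $y$ and $k$ for the same $\varepsilon$ but with $\mu=0$. Subtracting the two versions of (13) gives

$$
(\bar y-y)(3+\varepsilon+y+\bar y)=\mu(1-y^2),
$$

so $0\le\bar y-y\le\mu/3$. Also $\beta y\le\bar y$, which implies $k\le\bar k$. Using (18), (19) and (21),

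$$
W\ge yf(\bar k)\ge W_0(\varepsilon)-\frac\mu6\ge W_0(\varepsilon_0)-\frac\mu6 .
$$

Let $D_0=4/x+1+W_0(\varepsilon_0)$ be the photon value of $D$. Then

$$
D-D_0\ge(\eta-1)\frac{x+2}{x}-\frac\mu6=\mu\left(\frac{x+2}{\eta+1}-\frac16\right)>\frac\mu2,
$$

where the last step uses $\eta=\sqrt{1+\mu x}<1+3x/2$. The numerator of (14) is therefore smaller than for light and the denominator is larger:

$$
\lambda<\lambda_0(r)\qquad(m>0,\ \ r_{\rm pro}\le r\le r_{\rm ret}).\tag{22}
$$

Section IV shows, using only Section II, that $\lambda_0(r)\le\lambda_{\rm ret}$. Hence **every massive spherical orbit has $\lambda<\lambda_{\rm ret}$**. Retrograde circular orbits approach this value as $E/m\to\infty$, so the bound is optimal at each spin.

### B. Bound and Binding Orbit Case

For $E\le m$ there is a stronger bound. By (9), such orbits have $\mu\ge1$ and $\eta\ge p:=\sqrt r$. Equation (14) gives

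$$
\lambda\le\frac{\sqrt2\,(p-1)}{p^2(p^2-p+2)},
$$

with equality on the equatorial binding orbits, $E=m$.

The derivative of the right side has the sign of $4-5p+6p^2-3p^3$. This cubic is strictly decreasing and vanishes at $p_*\approx1.4824$. For all spins and inclinations, therefore,

$$
\lambda\le\frac{\sqrt2\,(p_*-1)}{p_*^2(p_*^2-p_*+2)}\approx0.1143\qquad(E\le m).\tag{23}
$$

The prograde binding orbit has $p=1+\sqrt{1-a}$, so it attains (23) at $a=p_*(2-p_*)\approx0.767$.

As a check, (10) gives the proper-time exponent $\omega/(mr^2)=\sqrt2\,r^{-3/2}$ on equatorial binding orbits. At $a=1/2$ this is $0.28427$ (prograde) and $0.12843$ (retrograde), in agreement with [4].

At any inclination, a binding orbit has $\beta=0$ and $\lambda_P=2\pi\sqrt{(3-\varepsilon)/(3+\varepsilon)}$. For the inclined example of [4], with $a=1/2$ and $r=3$, (11) gives $\varepsilon\approx1.0215$ and $\lambda_P\approx4.41$. This replaces the value $0.115$ found there.

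### C. Information Production and the Bekenstein Bound

After $n$ oscillations, an initial uncertainty along the unstable direction has grown by $e^{n\lambda_P}$. Predicting the motion to a fixed accuracy then requires $n\lambda_P$ additional nats of initial data. We call this the information produced.

It is the quantity identified with the Kolmogorov–Sinai entropy in [4]. Strictly, the Kolmogorov–Sinai entropy of a periodic orbit vanishes, and the positive exponent is only an upper bound for it [16]. The inequalities below do not depend on this interpretation. Throughout this subsection we allow $m\ge0$.

#### 1. Information per oscillation

From (9) and (10),

$$
J^2=v^2\left[r^2(3+\varepsilon)+\beta a^2\right].\tag{24}
$$

If $\beta\ge0$, then (15) gives $\lambda_P^2\le4\pi^2(3-\varepsilon)/(3+\varepsilon)$. Hence $\lambda_P^2J^2\le4\pi^2v^2(3r^2+a^2)$.

If $\beta<0$, put $w=-\beta y\ge0$. Equations (12), (13) and (24) give

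$$
3+\varepsilon-2w>2,\qquad 3-\varepsilon\le2+\beta\le2-w,\qquad J^2\le r^2v^2(3+\varepsilon-w).
$$

Then $\lambda_P^2\le4\pi^2(3-\varepsilon)/(3+\varepsilon-2w)<4\pi^2$, and

$$
\lambda_P^2J^2\le4\pi^2r^2v^2(2-w)\left(1+\frac w2\right)\le8\pi^2r^2v^2 .
$$

Since $v\le E$ and $a<r$, both cases yield

$$
\lambda_P\le2\pi,\qquad \lambda_PJ\le2\pi E\sqrt{3r^2+a^2}<4\pi Er .\tag{25}
$$

Both light rings saturate the non-strict inequalities at every spin. On the prograde ring $a/r\to1$ as $a\to1$, so the constant $4\pi$ is optimal.

Bekenstein's bound for a system of energy $E$ and radius $R$ is $S\le2\pi ER/\hbar$ [5]. Take $R=r$, the size of the orbit. By (25), **the information produced obeys this bound on every unstable spherical orbit for all $n\le J/2\hbar$**. This choice needs no volume for the particle, so it also covers the null orbits left open in [4].

In [4] the radius is instead fixed by $\lambda_P=\pi R^2/\hbar$. With that choice, the bound for one oscillation is equivalent to $\lambda_P\le4\pi E^2/\hbar$. By (25) this holds on all orbits when $E^2\ge\hbar/2$, which includes the value $E=\hbar=1$ used there. It fails on any given orbit when $E$ is sufficiently far below the Planck energy. The inequality (25) has no such restriction.

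#### 2. Information per unit time

Equations (14) and (24) give

$$
\frac{\lambda J}{E}=\frac{\sqrt{(3-\varepsilon)(3+\varepsilon+\beta a^2/r^2)}}{\eta D}<\frac{\sqrt{9+3/r^2}}{\eta D}.
$$

For $r\le4$, use $\eta D\ge(r+3)/(r-1)$. The resulting upper bound increases with $r$, because its logarithmic derivative is

$$
\frac{4}{(r-1)(r+3)}-\frac1{3r^3+r}>0 .
$$

At $r=4$ it equals $3\sqrt3/4$.

For $r>4$, the numerator is below $7\sqrt3/4$. From (11) and $\Delta<x^2$ we have $r<(\eta+1)^2$, that is, $x<\eta(\eta+2)$. Hence

$$
\eta D>\frac{2(\eta+1)}{\eta+2}+\eta^2\ge\frac73 .
$$

In both cases,

$$
\lambda<\frac{3\sqrt3}{4}\,\frac EJ .\tag{26}
$$

The retrograde ring approaches equality as $a\to1$, where $\lambda\to3\sqrt3/28$ and $J/E\to7$. Bekenstein's bound $\pi E/\hbar$ on the information rate [17] therefore holds on all these orbits once $J\ge3\sqrt3\,\hbar/4\pi\approx0.41\hbar$.

#### 3. Entropy gained by the black hole

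Let an infinitesimal perturbation send the particle into the hole. The horizon has angular velocity $\Omega_H=a/2r_H$ and surface gravity $\kappa=\sigma/2r_H$. To first order in the particle's energy,

$$
\delta S_{\rm BH}=\frac{2\pi(E-\Omega_HL)}{\hbar\kappa}=\frac{2\pi P(r_H)}{\hbar\sigma}.
$$

We insert $P(r_H)=X\Delta-E(r^2-r_H^2)$ and use (8). With $\xi:=\sigma/x\in(0,1)$, the result is

$$
\delta S_{\rm BH}=\frac{2\pi v}{\hbar}\,\Phi,\qquad \Phi:=2\eta(1-\xi)+(r-\eta)\frac{1-\xi^2}{\xi}.\tag{27}
$$

We must show that $\Phi>(2-\sqrt3)\eta r$.

Equations (9) and (11) give

$$
(\eta+1)^2\xi^2=(\eta+1)^2-r(1+\varepsilon)=2\eta+1-x-\mu-rq .\tag{28}
$$

Now $x+\mu\ge2\sqrt{\eta^2-1}\ge2(\eta-1)$, and at least one of these two inequalities is strict. Thus $\xi<\sqrt3/(\eta+1)$.

We also have $\eta<5$. Otherwise $x=(\eta^2-1)/\mu>8$, so that $(x-3)(\mu-3)<0$. But (28) implies $x+\mu<2\eta+1$, which gives the contradiction

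$$
(x-3)(\mu-3)=\eta^2+8-3(x+\mu)>(\eta-1)(\eta-5)\ge0 .
$$

Consider first $r\ge\eta$. Since $(1-\xi^2)/\xi\ge2(1-\xi)$,

$$
\Phi\ge2r(1-\xi)>r\left(2-\frac{2\sqrt3}{\eta+1}\right)\ge(2-\sqrt3)\eta r .
$$

The last inequality holds at $\eta=1$ and at $\eta=5$, and hence between them by concavity.

Now consider $d:=\eta-r>0$. From $\mu<3$ we have $\eta^2<3r-2<3\eta-2$. Therefore $r<\eta<2$ and

$$
d<\eta-\frac{\eta^2+2}{3}\le\frac1{12}.
$$

Also, $x<\eta-1$ gives $\mu>\eta+1$. Using $\varepsilon<3$ in the middle expression of (28), and $\mu>\eta+1$ in the last one, we find

$$
4d<(\eta+1)^2\xi^2<1+d .
$$

It follows that $\xi<0.53$ and $d/\xi<(\eta+1)\sqrt d/2<0.29\,\eta$. Then (27) gives $\Phi>0.65\,\eta$. This exceeds $(2-\sqrt3)\eta r$, because $r<2$.

In both cases,

$$
\delta S_{\rm BH}>(2-\sqrt3)\,\frac{2\pi Er}{\hbar}.\tag{29}
$$

On the prograde ring, $\eta=1$ and $\xi^2=1-r/4$. As $a\to1$ we have $r\to1$ and $\Phi\to2-\sqrt3$, so the constant is optimal. This completes the proof of (2).

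Capture from an unstable spherical orbit is therefore never reversible in Christodoulou's sense [18]. Moreover, the hole gains more entropy than the information produced whenever $n\le(2-\sqrt3)J/2\hbar$. This constant is optimal too, since (25) and (29) are saturated in the same limit.

## IV. Massless Orbits

It remains to order the photon exponents for $0<a<1$. The variation is small at low spin, where (17) gives $\lambda_{\rm ret}-\lambda_{\rm pro}=O(a^3)$, so the polar average cannot be dropped.

Write $\varepsilon=\varepsilon_0(r)$ and $W=W_0(\varepsilon)$. Then

$$
\lambda_0=\frac{\sqrt{3-\varepsilon}}{rD},\qquad D=\frac4x+1+W .
$$

Differentiating $r(1+\varepsilon)=4-4\sigma^2/x^2$ and eliminating $\sigma$ gives

$$
r\frac{d\varepsilon}{dr}=\frac{2(3-\varepsilon)}{x}-3(1+\varepsilon).\tag{30}
$$

The logarithmic derivative of $\lambda_0$ satisfies

$$
-D\,\frac{d\ln\lambda_0}{d\ln r}
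=1+W-\frac4{x^2}+r\frac{d\varepsilon}{dr}\left[W'+\frac{1+W}{2(3-\varepsilon)}+\frac{2}{x(3-\varepsilon)}\right].
$$

When (30) is inserted, the terms in $1/x^2$ cancel. The right side becomes $C_0+C_1/x$, with coefficients that depend only on $\varepsilon$:

$$
C_0=\frac{1+W}{2}\left(1-\frac{4\varepsilon}{3-\varepsilon}\right)-3(1+\varepsilon)W',
$$

$$
C_1=2(3-\varepsilon)W'+1+W-\frac{6(1+\varepsilon)}{3-\varepsilon}.
$$

The estimates (19) and (20) fix both signs:

$$
C_0\le\frac12\left(1+\frac\varepsilon6-\frac{4\varepsilon}3\right)-\left(\frac12-\frac\varepsilon{12}\right)=-\frac\varepsilon2,
$$

$$
C_1\le\frac{3-\varepsilon}3+1+\frac\varepsilon6-2(1+\varepsilon)=-\frac{13\,\varepsilon}{6}.
$$

Since $D\le3/2+4/x$, we arrive at

$$
\frac{d\ln\lambda_0}{d\ln r}\ge\frac\varepsilon3=\frac{a^2\mathcal Q}{3E^2r^4}.\tag{31}
$$

The right side is positive throughout the interior of the shell. Hence **$\lambda_0$ increases strictly from $\lambda_{\rm pro}$ to $\lambda_{\rm ret}$ at every nonzero spin**. For $a=0$ the shell is the single radius $r=3$. Together with Section III A and $h\ge9$, this proves (1).

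For example, at $a=1/2$ the light rings have $\lambda_{\rm pro}\approx0.1859$ and $\lambda_{\rm ret}\approx0.1901$. The inclined orbit at $r=3$ has $\varepsilon=1/12$, $\lambda_0\approx0.1889$ and $\lambda_P\approx6.07$, wherever it is perturbed.

### A. Lyapunov Exponents and Shadow

A distant off-axis observer at inclination $\theta_o$ sees a photon orbit on the shadow edge at horizontal position $\alpha=-\ell/\sin\theta_o$, where $\ell=L/E$. For high-order images, each additional oscillation reduces the distance to the edge by $e^{-\lambda_P}$ and delays the arrival by $\lambda_P/\lambda_0$ [3]. Thus $\lambda_0$ is the rate at which the echoes of a flash converge on that point of the edge.

Equation (8) gives $a\ell=r^2+a^2-2r\Delta/x$, so

$$
\frac{d\ell}{dr}=-\frac{2(x^3+\sigma^2)}{ax^2}<0 .
$$

By (31), the convergence rate increases strictly with $\alpha$, from the prograde side of the shadow to the retrograde side. This holds for every nonzero spin and every off-axis observer.

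The ratio of the rates at two points of the edge is therefore at most $\Gamma(a):=\lambda_{\rm ret}/\lambda_{\rm pro}$. On either light ring $r(r-3)^2=4a^2$, and (17) gives

$$
\frac{d\ln h}{da}=\frac{8a\,(r+1)}{3r(r+3)(r-1)^2}.
$$

At fixed $a$ this expression decreases with $r$, so it is larger on the prograde ring. Hence $\Gamma$ increases strictly, from $1$ at $a=0$ to infinity as $a\to1$.

A measured ratio $\Gamma_{\rm obs}>1$ thus implies $a\ge\Gamma^{-1}(\Gamma_{\rm obs})$, independently of the mass, distance and inclination. Equality holds for the two ends of a shadow seen edge-on.

### B. Two Spin Thresholds

The chaos bound of [19], applied to particle motion, reads $\lambda\le\kappa$. Equatorial orbits are known to violate it at high spin [20]. By (1), it holds for all spherical orbits exactly when $\lambda_{\rm ret}\le\kappa$.

On a light ring $\sigma=x\sqrt{4-r}/2$, so this condition is $g(r_{\rm ret})\ge4\sqrt3$, where

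$$
g(r):=\left[r(r+3)-2\sqrt3\,(r-1)\right]\sqrt{4-r},\qquad
g'(r)=-\frac{(r-3)(5r+8-6\sqrt3)}{2\sqrt{4-r}} .
$$

On $[3,4]$ the function $g$ decreases strictly from $18-4\sqrt3$ to $0$. It equals $4\sqrt3$ at a single point, $r_1\approx3.8188$. The chaos bound therefore holds for all spherical orbits, of every mass, energy and inclination, if and only if

$$
a\le a_1:=\tfrac12\sqrt{r_1}\,(r_1-3)\approx0.800 .\tag{32}
$$

The second threshold concerns waves. Dyatlov's high-frequency decay estimates [13] are expressed through the minimal and maximal transversal expansion rates, $\nu_{\min}$ and $\nu_{\max}$, of trapped light per unit $t$. His Weyl law for quasinormal modes, with a small positive cosmological constant, assumes the pinching condition $\nu_{\max}<2\nu_{\min}$. For Kerr he proved that the condition holds at $a=0$ and fails near extremality, and found its range numerically.

The polar period is bounded on the shell, so finite-time expansion rates converge uniformly to $\lambda_0(r)$. Equation (31) then gives the closed forms

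$$
\nu_{\min}=\lambda_{\rm pro},\qquad \nu_{\max}=\lambda_{\rm ret}.\tag{33}
$$

Since $\Gamma$ is strictly increasing, the pinching condition holds in Kerr exactly for $a<a_2$. Here $a_2\approx0.969$ is the unique solution of $h(r_{\rm pro})=2h(r_{\rm ret})$.

## V. Conclusions

At every spin, the retrograde light ring is the most unstable spherical orbit of a Kerr black hole, as measured in Killing time. The photon exponents are strictly ordered across the shell, and a massive orbit is less unstable than light at the same radius. For bound matter the largest exponent is about $0.1143/M$.

The comparison with Bekenstein's bound proposed in [4] extends to sharp inequalities on all unstable spherical orbits, including null ones. The prograde ring of a nearly extremal hole saturates both the entropy bound and the bound on the entropy gained by the hole. The retrograde ring saturates the rate bound.

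These results concern test particles and asymptotic exponents. They do not include self-force effects or source-dependent corrections to the lowest subrings. They also do not decide whether $n\lambda_P$ is a thermodynamic entropy, but they give the optimal range of $n$ in which that reading is guaranteed to respect the entropy bounds.
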